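# Stability of equivariant harmonic maps from the hyperbolic plane without Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Lawrie, Oh and Shahshahani on co-rotational wave maps from $\mathbb H^2$ to $\mathbb S^2$ and $\mathbb H^2$. Asymptotic stability in the energy space follows from energy conservation and one weighted $L^2$ estimate, which comes from the inequalities of Hardy and Gronwall. The gap eigenvalue theorem follows from a first-order factorization. The proofs also give unconditional uniqueness, and show that the two spectral thresholds introduced by those authors coincide.

## 1. Introduction

Throughout, $s=\sinh r$, $c=\cosh r$ and $x=\tanh(r/2)$. Co-rotational wave maps on $\mathbb R\times\mathbb H^2$ solve
$$
\psi_{tt}-\psi_{rr}-\coth r\,\psi_r+s^{-2}G'(\psi)=0, \tag{1}
$$
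where $G=\frac12\sin^2\psi$ for the target $\mathbb S^2$ and $G=\frac12\sinh^2\psi$ for the target $\mathbb H^2$. The respective harmonic maps are
$$
Q_\lambda=2\arctan(\lambda x)\quad(\lambda\ge0),\qquad P_\lambda=2\operatorname{arctanh}(\lambda x)\quad(0\le\lambda<1).
$$
Write $\vec\psi=(\psi,\psi_t)$. Let $\mathcal H_0$ be the space of pairs $(\phi_0,\phi_1)$ with $\phi_0(0)=\phi_0(\infty)=0$ and
$$
\|(\phi_0,\phi_1)\|_{\mathcal H_0}^2=\int_0^\infty\big(\phi_0'^2+s^{-2}\phi_0^2+\phi_1^2\big)s\,dr<\infty .
$$

**Theorem 1.** *Let $Q=P_\lambda$ with $0\le\lambda<1$, or $Q=Q_\lambda$ with $0\le\lambda<\lambda_*$, where $\lambda_*\ge\sqrt3$ is the number in Theorem 2. There is $\delta_0>0$ such that all data in $(Q,0)+\mathcal H_0$ at distance less than $\delta_0$ from $(Q,0)$ give a unique solution of (1) with $\vec\psi-(Q,0)\in C(\mathbb R;\mathcal H_0)$. Moreover, there are solutions $\varphi^\pm$ of*
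$$
\varphi_{tt}-\varphi_{rr}-\coth r\,\varphi_r+s^{-2}\varphi=0
$$
*such that $\|\vec\psi(t)-(Q,0)-\vec\varphi^{\,\pm}(t)\|_{\mathcal H_0}\to0$ as $t\to\pm\infty$.*

The linearization at $Q_\lambda$, conjugated to $L^2(0,\infty)$, is
$$
L_\lambda=-\partial_r^2+\frac14+\frac3{4s^2}+V_\lambda,\qquad V_\lambda=\frac{\cos2Q_\lambda-1}{s^2},
$$
with form domain $H_0^1(0,\infty)$. The operator $H_{V_\lambda}$ of [1] is the unitarily equivalent operator $s^{-3/2}L_\lambda s^{3/2}$. A *threshold resonance* is a bounded solution of $L_\lambda v=\frac14v$ that is not in $L^2$.

**Theorem 2.** *There is $\lambda_*\in[\sqrt3,13)$ with the following properties.*

1. *$L_\lambda$ has no eigenvalue for $\lambda\le\lambda_*$.*
2. *$L_\lambda$ has a threshold resonance if and only if $\lambda=\lambda_*$.*
3. *For $\lambda>\lambda_*$, $L_\lambda$ has exactly one eigenvalue $\mu_\lambda^2$. It is simple, lies in $(0,\frac14)$, decreases strictly with $\lambda$, and satisfies*
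$$
\mu_\lambda^2\le\frac1{\log(1+\lambda^2)-1}.
$$

### Previous results

Lawrie, Oh and Shahshahani [1, Theorems 1.1 and 1.3] proved Theorem 1 for all $P_\lambda$, and for $Q_\lambda$ with $\lambda<\lambda_{\sup}$. Here $\lambda_{\sup}\ge\sqrt{15/8}$ is the first parameter at which an eigenvalue or resonance occurs. Their proof starts from the Anker–Pierfelice Strichartz estimates on $\mathbb H^4$. It transfers them to the linearized equation by constructing a distorted Fourier transform and estimating its spectral measure at low and high frequencies.

In [1, Theorem 1.2] they proved that for large $\lambda$ there is a unique, simple gap eigenvalue, which tends to $0$. They also showed that resonances occur at $\lambda_{\sup}$ and at $\Lambda_{\inf}$, the least parameter beyond which there is always a gap eigenvalue. This uses Sturm theory and a renormalization around the Euclidean resonance. Whether $\lambda_{\sup}=\Lambda_{\inf}$ is left open in [1] and [2].

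I know of no simpler proofs in later work. The extensions to higher equivariance [2] and to large energy [3] rely on the Strichartz theory of [1]. The results without symmetry in [4, 5] also use Strichartz estimates, as does the small-data theory on rotationally symmetric manifolds of dimension at least three [6].

### What is new

The main contribution is the proof. Sections 2–4 prove Theorem 1 with $\sqrt3$ in place of $\lambda_*$. This already contains Theorems 1.1 and 1.3 of [1]. The argument has three parts.

- A resolvent bound holds on the half-line whenever the potential is $O(r^{-2})$ and its quadratic form is coercive. These hypotheses are scale invariant, so low and high frequencies need no separate treatment.
- For a solution of small energy, the nonlinearity is a time-dependent potential bounded by a small multiple of $r^{-2}$. The resolvent bound therefore gives uniqueness and scattering in $H^{1/2}\times H^{-1/2}$.
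- Energy conservation upgrades this to scattering in the energy norm.

No Strichartz estimate, dispersive estimate or eigenfunction expansion is used or proved. We use no result of [1]; the only outside inputs are textbook facts from functional analysis and ODE theory.

Section 5 proves Theorem 2. It contains Theorem 1.2 of [1] and shows that $\lambda_{\sup}=\Lambda_{\inf}=\lambda_*$. The other by-products are uniqueness and monotonicity of the eigenvalue for every $\lambda>\lambda_*$, the explicit bounds, and uniqueness in Theorem 1 without an auxiliary space-time norm.

Several ingredients are known ideas. The passage from resolvent bounds to space-time bounds is due to Kato [7], and to D'Ancona [8] in the form needed for wave equations. The estimate in Lemma 4 is of the type proved in [9], where the potential need not be radial but must satisfy an additional repulsivity condition. Upgrading weak scattering by conservation laws is a classical device; see Ginibre–Velo [10]. The factorization in Section 5 is the hyperbolic analogue of the one used by Rodnianski–Sterbenz [11].

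## 2. The equation on the half-line

Let $\|\cdot\|$ be the norm of $L^2(0,\infty)$. Let $\dot H$ be the completion of $C_c^\infty(0,\infty)$ in the norm $\|v'\|$. It consists of the functions with $v(0)=0$ and $v'\in L^2$, and $H^1_0=\dot H\cap L^2$. The Hardy and Cauchy–Schwarz inequalities give
$$
\|v/r\|\le2\|v'\|,\qquad |v(r)|\le\sqrt r\,\|v'\|\qquad(v\in\dot H). \tag{2}
$$

Recall that $L_0=-\partial_r^2+\frac14+\frac3{4s^2}$. Set
$$
X=H_0^1\times L^2,\qquad \|(v_0,v_1)\|_X^2=\langle L_0v_0,v_0\rangle+\|v_1\|^2 .
$$
Multiplication by $s^{1/2}$ is an isometry of $\mathcal H_0$ onto $X$. For test functions this is an integration by parts. Test functions are dense in $\mathcal H_0$: cut off near $0$ using $\int\phi^2/s<\infty$, and near infinity using $|\phi(r)|^2\le\int_r^\infty s^{-1}\int_r^\infty s\phi'^2=o(e^{-r})$.

Let $Q$ be $Q_\lambda$ or $P_\lambda$, and write $\psi=Q+\phi$ with $\phi=s^{-1/2}v$. Equation (1) becomes
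$$
v_{tt}+Lv=-N(v),\qquad L=L_0+V=-\partial_r^2+\tfrac14+U, \tag{3}
$$
where $U=\frac3{4s^2}+V$, $N=\partial_vp$, and
$$
V=\frac{G''(Q)-1}{s^2}=\frac{\mp8\lambda^2}{(1\pm\lambda^2x^2)^2(1+c)^2}, \tag{4}
$$
$$
p(r,v)=s^{-1}\Big[G(Q+\phi)-G(Q)-G'(Q)\phi-\tfrac12G''(Q)\phi^2\Big].
$$
The upper signs in (4) are for the sphere. In both cases $|V|\le C(1+c)^{-2}$ and $|U|\le Cr^{-2}$. The linear equation in Theorem 1 becomes $v_{tt}+L_0v=0$.

The only spectral information we need is coercivity:
$$
q(v):=\int_0^\infty\big(|v'|^2+U|v|^2\big)dr\ge\varepsilon\|v'\|^2\quad\text{on }\dot H,\text{ for some }\varepsilon>0. \tag{H}
$$

**Lemma 3.** *(H) holds for every $P_\lambda$, and for $Q_\lambda$ with $\lambda<\sqrt3$.*

*Proof.* For $P_\lambda$ we have $U\ge0$. For $Q=Q_\lambda$, put $b=(\frac12+\cos Q)/s$. Since $sQ'=\sin Q$,
$$
U-b'-b^2=\frac{(c-1)(\frac12+\cos Q)}{s^2}.
$$
Integration by parts gives
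$$
q(v)=\|v'-bv\|^2+\int_0^\infty\frac{\frac12+\cos Q}{1+c}\,|v|^2\,dr .
$$
If $\lambda<\sqrt3$, then $0\le Q\le2\arctan\lambda<2\pi/3$, so $\frac12+\cos Q$ has a positive lower bound. Hence $\int|V||v|^2\le Cq(v)$, and $\|v'\|^2\le q(v)+\int|V||v|^2\le Cq(v)$. ∎

## 3. The linear estimate

In this section $U$ is any real continuous function on $(0,\infty)$ satisfying $|U|\le Mr^{-2}$ and (H). Constants depend only on $M$ and $\varepsilon$.

**Lemma 4.** *If $z\in\mathbb C\setminus\mathbb R$, $v\in H_0^1$ and $-v''+Uv-zv=f$ with $rf\in L^2$, then $\|v/r\|\le C\|rf\|$.*

*Proof.* The hypotheses and conclusion are invariant under dilation. We may therefore assume $z=\xi^2$, with $|\xi|=1$ and $\eta=\operatorname{Im}\xi>0$. Put $D=\|rf\|\,\|v/r\|$, so that $\int|fv|\le D$.

*The flux.* The function $J=\operatorname{Im}(\bar\xi v'\bar v)$ satisfies
$$
J'=-\eta\big(|v'|^2+U|v|^2+|v|^2\big)-\operatorname{Im}(\bar\xi f\bar v).
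$$
By (2), both $J'$ and $J/r$ are integrable, so $J(0)=J(\infty)=0$. Integrating gives $\eta\,(q(v)+\|v\|^2)\le D$. By (H) and (2), it follows that
$$
\sup|J|\le\int|J'|\le\eta\big((1+4M)\|v'\|^2+\|v\|^2\big)+D\le CD .
$$

*Away from the origin.* Put $y=v'-i\xi v$. Then $J=|v|^2+\operatorname{Im}(\bar\xi y\bar v)$, and so $|v|\le|y|+C\sqrt D$. The equation says that
$$
(e^{i\xi r}y)'=e^{i\xi r}(Uv-f).
$$
Since $y\in L^2$ and $|e^{i\xi r}|$ decreases, $|y(r)|\le\int_r^\infty(|Uv|+|f|)$. Thus
$$
|v(r)|\le C\sqrt D+r^{-1/2}\|rf\|+M\int_r^\infty\frac{|v(\sigma)|}{\sigma^2}\,d\sigma .
$$
Let $r_0=\sqrt{\varepsilon/32}$. Since $v$ is bounded, Gronwall's inequality, applied from infinity, gives
$$
m:=\sup_{r\ge r_0}|v(r)|\le C\big(\sqrt D+\|rf\|\big).
$$

*Near the origin.* Let $\chi$ equal $1$ on $[0,r_0]$, equal $0$ on $[2r_0,\infty)$, and be linear in between. Test the equation with $\chi^2\bar v$ and take real parts:
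$$
\frac\varepsilon4\|\chi v/r\|^2\le q(\chi v)\le D+\|\chi v\|^2+\|\chi'v\|^2\le D+\frac\varepsilon8\|\chi v/r\|^2+\frac{m^2}{r_0}.
$$
Therefore
$$
\|v/r\|^2\le\|\chi v/r\|^2+\frac{m^2}{r_0}\le C\big(\|rf\|\,\|v/r\|+\|rf\|^2\big),
$$
which proves the lemma. ∎

Let $L=-\partial_r^2+\frac14+U$, with form domain $H^1_0$, and let $\Lambda=\sqrt L\ge\frac12$. Define the space $Y$ by the norm
$$
\|(w_0,w_1)\|_Y^2=\|\Lambda^{1/2}w_0\|^2+\|\Lambda^{-1/2}w_1\|^2 .
$$
Since $\|\Lambda v\|\simeq\|v\|_{H^1}$, interpolation and duality show that different choices of $U$ give equivalent norms. We have $X\subset Y\subset L^2\times H^{-1}$. In particular, a bounded sequence in $X$ that converges in $Y$ converges weakly in $X$.

Write $\|\cdot\|_I$ for the norm of $L^2(I\times(0,\infty))$. By (2) and duality, $\|F\|_{H^{-1}}\le C\|rF\|$. So when $\|rF\|_I<\infty$, Duhamel's formula solves $w_{tt}+Lw=F$ in $C(I;L^2\times H^{-1})$.

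**Proposition 5.** *For any interval $I$ and any $t_0\in I$, real solutions of $w_{tt}+Lw=F$ satisfy*
$$
\sup_{t\in I}\|\vec w(t)\|_Y+\|w/r\|_I\le C\big(\|\vec w(t_0)\|_Y+\|rF\|_I\big). \tag{5}
$$

*Proof.* It suffices to treat $I=[0,T]$ and $t_0=0$. Let $\rho=r^{-1}\mathbf 1_{r>1/n}$, and let $\Gamma=\rho\Lambda^{-1/2}$, a bounded operator. Constants will not depend on $n$ or $T$. We claim that
$$
\|\Gamma(\Lambda-\omega)^{-1}\Gamma^*\|\le C\qquad(\operatorname{Im}\omega\ne0). \tag{6}
$$
If $\operatorname{Re}\omega\le0$, this holds because $\|\Lambda(\Lambda-\omega)^{-1}\|\le1$, while $\|\rho\Lambda^{-1}\|\le C$ by (2) and (H). If $\operatorname{Re}\omega>0$, use
$$
\Gamma(\Lambda-\omega)^{-1}\Gamma^*=2\rho(L-\omega^2)^{-1}\rho-\Gamma(\Lambda+\omega)^{-1}\Gamma^*
$$
together with Lemma 4 and the previous case.

For $h\in L^2(I\times(0,\infty))$, extended by zero, consider
$$
u_t=-i\Lambda u+\Gamma^*h. \tag{7}
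$$
First let $u(0)=0$. For $\operatorname{Im}\omega>0$, the transform $\hat u(\omega)=\int_0^\infty e^{i\omega t}u\,dt$ equals $-i(\Lambda-\omega)^{-1}\Gamma^*\hat h$. Apply (6) and Plancherel's theorem, and let $\operatorname{Im}\omega\downarrow0$. This gives $\|\Gamma u\|_I\le C\|h\|_I$. Hence, for $t\in I$,
$$
\Big\|\int_0^te^{i\tau\Lambda}\Gamma^*h\,d\tau\Big\|^2=\|u(t)\|^2=2\operatorname{Re}\int_0^t\langle h,\Gamma u\rangle\,d\tau\le C\|h\|_I^2 .
$$
The dual inequality is $\|\Gamma e^{-it\Lambda}u_0\|_I\le C\|u_0\|$. So every solution of (7) satisfies
$$
\sup_I\|u\|+\|\Gamma u\|_I\le C\big(\|u(0)\|+\|h\|_I\big).
$$

Let $w_n$ have the same data as $w$ and source $\mathbf 1_{r>1/n}F$. Then $u=\Lambda^{1/2}w_n+i\Lambda^{-1/2}\partial_tw_n$ solves (7) with $h=irF$. Also $\|u\|=\|\vec w_n\|_Y$ and $\operatorname{Re}\Gamma u=\rho w_n$. As $n\to\infty$, the sources converge in $L^2(I;H^{-1})$, so $\vec w_n\to\vec w$ in $C(I;L^2\times H^{-1})$. Lower semicontinuity of the norms gives (5). ∎

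## 4. Asymptotic stability

We prove the conclusion of Theorem 1 for every harmonic map $Q$ satisfying (H).

By a *solution* of (3) we mean a distributional solution with $\vec v$ weakly continuous in $X$. By (2), the equation then holds in $L^\infty_{\rm loc}H^{-1}$, so Duhamel's formula applies.

Let $\mathcal B$ be the closed ball of small radius $\delta\le1$ in $X$. Constants below are independent of $\delta$. On $\mathcal B$ we have $|\phi|\le\delta$, by (2) and $s\ge r$. Since $\partial_v^2p=s^{-2}(G''(Q+\phi)-G''(Q))$, elements of $\mathcal B$ satisfy
$$
|p(r,v)|\le C\delta\frac{v^2}{s^2},\qquad |N(v)-N(\tilde v)|\le C\delta\frac{|v-\tilde v|}{r^2}. \tag{8}
$$

**Step 1: the difference estimate.** Let $v,\tilde v$ be solutions on $I$ with values in $\mathcal B$, and put $w=v-\tilde v$. By (8), the source term in the equation for $w$ satisfies $\|rF\|_I\le C\delta\|w/r\|_I$. For compact $I$ this is finite by (2), and for small $\delta$ it can be absorbed in (5). Hence, for any $I$ and $t_0\in I$,
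$$
\sup_I\|\vec w\|_Y+\|w/r\|_I\le C\|\vec w(t_0)\|_Y. \tag{9}
$$

**Step 2: the energy.** For $n\in\mathbb N\cup\{\infty\}$, put $p_n=\mathbf 1_{r>1/n}\,p$ and
$$
E_n(v_0,v_1)=\tfrac12\|(v_0,v_1)\|_X^2+\int\big(\tfrac12Vv_0^2+p_n(r,v_0)\big)dr,\qquad E=E_\infty .
$$
By (H) and (8), for small $\delta$ there is $K\ge1$ such that
$$
K^{-1}\|a\|_X^2\le E_n(a)\le K\|a\|_X^2\qquad(a\in\mathcal B). \tag{10}
$$
If $a_n\in\mathcal B$ and $a_n\rightharpoonup a$, we also have the following two facts.

(a) $E(a)\le\liminf E_n(a_n)$ and $E(a)\le\liminf E(a_n)$.

(b) If $E(a_n)\to E(a)$, then $a_n\to a$ in $X$.

To see this, write
$$
2E_n=\Big(\|v_1\|^2+\|v_0'\|^2+\tfrac14\|v_0\|^2\Big)+\int Vv_0^2+\int\Big(\frac{3v_0^2}{4s^2}+2p_n\Big).
$$
The first term is the square of an equivalent Hilbert norm. Weak convergence in $H^1_0$ implies pointwise convergence, so the second term converges by (2) and dominated convergence. The last integrand is nonnegative by (8), so Fatou's lemma applies to it. This proves (a). In case (b) the first term must converge to its value at $a$, which gives strong convergence.

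**Step 3: existence and uniqueness.** Let $\|a\|_X<\delta/K$. The truncated nonlinearity $\mathbf 1_{r>1/n}N$ is Lipschitz from bounded subsets of $H_0^1$ to $L^2$. Picard iteration therefore solves the truncated equation with data $a$, and the solution $v_n$ conserves $E_n$. By (10) and continuity, $v_n$ is global and $\|\vec v_n(t)\|_X\le K\|a\|_X<\delta$.

The maps $\vec v_n$ are uniformly Lipschitz in time with values in $L^2\times H^{-1}$. By Arzelà–Ascoli, a subsequence converges weakly in $X$, at every time, to a weakly continuous $\vec v$. Since $v_n\to v$ pointwise and locally boundedly, $v$ solves (3). By (a),
$$
\|\vec v(t)\|_X\le K\|a\|_X,\qquad E(\vec v(t))\le E(a)\qquad(t\in\mathbb R). \tag{11}
$$

Now assume $\|a\|_X<\delta_0:=\delta/K^2$. We may restart the construction from $\vec v(t)$, and by (9) we obtain the same solution. This reverses the energy inequality in (11), so $E$ is conserved. By (b), $\vec v\in C(\mathbb R;X)$.

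Any solution that is continuous in $X$ and agrees with $\vec v$ at some time lies in $\mathcal B$ at nearby times. By (9) it agrees with $\vec v$ there. The set of times of agreement is thus open and closed, which proves uniqueness.

**Step 4: scattering in $Y$.** Taking $\tilde v=0$ in (9) gives $\|v/r\|_{\mathbb R}<\infty$. Thus
$$
v_{tt}+L_0v=F,\qquad F=-Vv-N(v),\qquad\|rF\|_{\mathbb R}<\infty .
$$
Let $S(t)$ be the flow of $v_{tt}+L_0v=0$. It is unitary on $X$ and uniformly bounded on $Y$. Proposition 5, applied to $L_0$, gives
$$
\|S(-T')\vec v(T')-S(-T)\vec v(T)\|_Y\le C\|rF\|_{[T,T']}.
$$
So as $T\to\infty$, $S(-T)\vec v(T)$ converges in $Y$ to some $a_+$. By (11) it converges weakly in $X$, and $\|a_+\|_X<\delta/K$.

Put $\vec v_+(t)=S(t)a_+$ and $w=v-v_+$. The two modes of convergence give
$$
\|\vec w(T)\|_Y\to0,\qquad \|\vec v(T)\|_X^2=\|a_+\|_X^2+\|\vec w(T)\|_X^2+o(1). \tag{12}
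$$

**Step 5: scattering in $X$.** The function $t\mapsto\|v_+(t)/r\|$ is square integrable by (5), and uniformly continuous by (2). It therefore tends to $0$. In particular, $E(\vec v_+(T))\to\frac12\|a_+\|_X^2$.

Let $v^T$ be the solution from Step 3 with $\vec v^{\,T}(T)=\vec v_+(T)$. By (9) and (12), $\vec v^{\,T}(0)\to a$ in $Y$, and hence weakly in $X$. By (a) and (11),
$$
E(a)\le\liminf_{T\to\infty}E(\vec v^{\,T}(0))\le\lim_{T\to\infty}E(\vec v_+(T))=\tfrac12\|a_+\|_X^2. \tag{13}
$$
On the other hand, at time $T$,
$$
\int|V|v^2\le C\|v_+/r\|^2+C\|w\|^2=o(1),\qquad \int|p(r,v)|\le C\delta\|\vec w\|_X^2+o(1).
$$
Energy conservation and (12) now give
$$
E(a)=E(\vec v(T))\ge\tfrac12\|a_+\|_X^2+\big(\tfrac12-C\delta\big)\|\vec w(T)\|_X^2-o(1).
$$
Comparing with (13), we get $\|\vec w(T)\|_X\to0$. Negative times follow by time reversal. ∎

With Lemma 3, this proves Theorem 1 for all $P_\lambda$ and for $Q_\lambda$ with $\lambda<\sqrt3$. The next section shows that (H) holds for all $\lambda<\lambda_*$.

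## 5. The gap eigenvalue

Now $Q=Q_\lambda$, functions are real, and $q_\lambda=q_0-\int|V_\lambda|v^2$ denotes the form in (H).

We use three standard facts.

- Since $V_\lambda$ is bounded and decays, Weyl's theorem shows that the spectrum of $L_\lambda$ below $\frac14$ is discrete.
- Since $U=O(e^{-2r})$ at infinity, $-v''+Uv=\xi^2v$ has a fundamental system equal to $\{e^{\pm i\xi r}\}$ if $\xi>0$, and to $\{1,r\}$ if $\xi=0$, up to errors that are exponentially small in $C^1$.
- The origin is a regular singular point with exponents $\frac32$ and $-\frac12$.

Consequently there are no eigenvalues in $[\frac14,\infty)$, and the threshold resonances are exactly the nonzero solutions of $-v''+Uv=0$ in $\dot H$. Such solutions satisfy $q_\lambda(v)=0$, by density of test functions.

**Step 1: three cases.** Define the Birman–Schwinger quantity
$$
\kappa(\lambda)=\max\Big\{\int|V_\lambda|v^2:\ v\in\dot H,\ q_0(v)\le1\Big\}.
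$$
The maximum exists because the integral is weakly continuous on bounded sets, by (2) and dominated convergence. By (2) and (4), $\kappa$ is continuous.

- If $\kappa<1$, then (H) holds, and there is no eigenvalue or resonance. Conversely, (H) implies $\kappa<1$.
- If $\kappa=1$, then $q_\lambda\ge0$, so there is no eigenvalue. A maximizer minimizes $q_\lambda$, so it is a resonance.
- If $\kappa>1$, then $q_\lambda$ is negative on some test function, so there is an eigenvalue below $\frac14$.

**Step 2: factorization.** Allow $0<\lambda\le\infty$, with $Q_\infty\equiv\pi$, so that $L_\infty=L_0$ and $q_\infty=q_0$. Put
$$
\beta_\lambda=\frac{\cos Q_\lambda+c/2}{s},\qquad A_\lambda=\partial_r-\beta_\lambda,\qquad D(A_\lambda)=H_0^1 .
$$
From $sQ_\lambda'=\sin Q_\lambda$ we obtain
$$
\beta_\lambda^2+\beta_\lambda'=\frac14+\frac{\cos2Q_\lambda-\frac14}{s^2},\qquad
\beta_\lambda^2-\beta_\lambda'=\frac14+\frac{\frac74+2c\cos Q_\lambda}{s^2}=:\frac14+\tilde U_\lambda .
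$$
Let $\tilde q_\lambda(u)=\int(u'^2+\tilde U_\lambda u^2)$, a continuous form on $\dot H$. For $u,v\in H^1_0$,
$$
\|A_\lambda v\|^2=q_\lambda(v)+\tfrac14\|v\|^2,\qquad \|u'+\beta_\lambda u\|^2=\tilde q_\lambda(u)+\tfrac14\|u\|^2. \tag{14}
$$
The first identity shows that $A_\lambda$ is closed and $L_\lambda=A_\lambda^*A_\lambda$. The key observation is that **$\tilde U_\lambda(r)$ is strictly decreasing in $\lambda$**, although $V_\lambda(r)$ is not.

For finite $\lambda$, we have $\beta_\lambda=\zeta'/\zeta$ with $\zeta=s^{1/2}\sin Q_\lambda$, which is comparable to $r^{3/2}$ on $(0,1)$. We claim that
$$
u,\ f:=u'+\beta_\lambda u\in L^2(0,1)\quad\Longrightarrow\quad u=\zeta^{-1}\int_0^r\zeta f,\quad u(0)=0,\quad u'\in L^2(0,1). \tag{15}
$$
The formula for $u$ holds because the homogeneous solution $1/\zeta$ is not in $L^2(0,1)$. It gives $|u|\le C\int_0^r|f|$, and the rest follows from Hardy's inequality.

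By (15), $A_\lambda^*=-\partial_r-\beta_\lambda$ has domain $H^1_0$ and is injective. The operator $A_\lambda$ is also injective, since $\zeta\notin L^2$. So all eigenvalues of $L_\lambda$ are positive. By polar decomposition, $L_\lambda$ is unitarily equivalent to $A_\lambda A_\lambda^*$, whose form is $\tilde q_\lambda+\frac14\|\cdot\|^2$ on $H^1_0$.

**Step 3: a trial function.** Take $v=(1-x^2)\zeta\in H_0^1$. Since $x'=x/s$, we have $A_\lambda v=-2x^2\zeta/s$. Substitute $y=x^2$, using
$$
\frac{dr}s=\frac{dy}{2y},\qquad s(1-x^2)=2x,\qquad \sin^2Q_\lambda=\frac{4\lambda^2y}{(1+\lambda^2y)^2}.
$$
For $\lambda\ge\sqrt3$ this gives
$$
\inf\sigma(L_\lambda)\le\frac{\|A_\lambda v\|^2}{\|v\|^2}
=\frac{\int_0^1y^2(1+\lambda^2y)^{-2}dy}{\int_0^1y\,(1+\lambda^2y)^{-2}dy}
\le\frac1{\log(1+\lambda^2)-1}. \tag{16}
$$
At $\lambda=13$ the right side is less than $\frac14$, so $\kappa(13)>1$. Let $\lambda_*$ be the first parameter with $\kappa=1$. By Lemma 3, $\sqrt3\le\lambda_*<13$.

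Step 1 now gives assertion 1 of Theorem 2 and a resonance at $\lambda_*$. It also gives (H) for $\lambda<\lambda_*$, which completes the proof of Theorem 1.

**Step 4: monotonicity.** Suppose $L_\lambda$ has a resonance $v$, and put $u=v'-\beta_\lambda v$. Then $u'+\beta_\lambda u=-v/4$, so $u\ne0$. Near $0$ we have $u=O(r^{1/2})$, so (15) applies. At infinity, $u'=v''-\beta_\lambda'v-\beta_\lambda v'$ decays exponentially. Thus $u\in\dot H$. Applying $\partial_r-\beta_\lambda$ to the equation $u'+\beta_\lambda u=-v/4$ gives $-u''+\tilde U_\lambda u=0$. In terms of the associated bilinear form,
$$
\tilde q_\lambda(u,\cdot)=0\quad\text{on }\dot H. \tag{17}
$$

Take this $u$ for the parameter $\lambda_*$. For every $\lambda>\lambda_*$ we get $\tilde q_\lambda(u)<\tilde q_{\lambda_*}(u)=0$. By density, $\tilde q_\lambda$ is negative on a test function. By Step 2, $L_\lambda$ has a lowest eigenvalue $\mu_\lambda^2\in(0,\frac14)$, and
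$$
\mu_\lambda^2=\tfrac14+\min\big\{\tilde q_\lambda(u):u\in H^1_0,\ \|u\|=1\big\}.
$$
This is strictly decreasing in $\lambda$, and (16) gives the stated bound.

**Step 5: uniqueness.** By (14),
$$
\|A_\infty v\|^2\ge\|v'\|^2+\tfrac14\|v\|^2 .
$$
So $A_\infty$ has closed range. The orthogonal complement of the range consists of solutions of a first-order ODE, so the range has codimension at most one. If $u=A_\infty v$ lies in $H_0^1$, then
$$
\|u\|^2=-\langle u'+\beta_\infty u,v\rangle\le2\|u'+\beta_\infty u\|\,\|u\| ,
$$
and (14) gives $\tilde q_\infty(u)\ge0$. Thus $\tilde q_\infty$ is not negative definite on any two-dimensional subspace of $H^1_0$. By density, the same holds in $\dot H$.

For finite $\lambda$ we have $\tilde U_\lambda>\tilde U_\infty$. Hence $\tilde q_\lambda$ cannot be nonpositive on a two-dimensional subspace of $\dot H$. Two independent eigenfunctions of $A_\lambda A_\lambda^*$ would span such a subspace. So would one eigenfunction together with a nonzero $u$ satisfying (17).

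Therefore, for $\lambda>\lambda_*$, the eigenvalue is unique and simple, and there is no resonance. This proves Theorem 2. ∎
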